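\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title{\textbf{Patterns in short segments of self-avoiding walks and polygons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kesten's pattern theorem states that a proper pattern occurs with positive density on almost all long self-avoiding walks. It does not say how evenly the occurrences are spread. Here we prove a local form of the theorem on $\Z^d$ for every $d\geq2$. The probability that a segment of $k$ steps contains at most $ak$ copies of the pattern is exponentially small in $k$, whatever the total length $n$. This holds for every segment of a uniform polygon and on average over the segments of a walk. We deduce that the longest straight segment, the longest segment free of a given non-straight pattern and the longest repeated segment all have length of order $\log n$. The proofs rest on a lemma for rewiring all the strands that meet a ball. They use no estimate of the subexponential correction to the number of walks, and they also apply to walks with bounded local interactions.
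\end{abstract}
{\bf Keywords:} Erd\H{o}s--R\'enyi law, local surgery, longest run, pattern theorem, self-avoiding polygon, self-avoiding walk.

\section{Introduction}\label{Intro}

The local geometry of the self-avoiding walk has been studied since the work of \cite{kesten63}, an account of which is given in \citet[Chapter 7]{ms93}. Kesten showed that any finite pattern which can appear repeatedly on a walk appears at least $an$ times, for some $a>0$, on all but an exponentially small fraction of the walks of length $n$. This theorem underlies the ratio limit theorems for the model and the proof that long polygons are knotted \citep{sw88,pipp89}. It has been extended to lattice clusters by \cite{madras99}, and sharpened to a law of large numbers in dimensions $d\geq5$ by \cite{mark24}.

The pattern theorem concerns the total number of occurrences, and so allows long stretches of the walk to contain none. For independent steps, the classical results on long runs \citep{er70} show that the longest such stretch has length of order $\log n$. The corresponding question for the self-avoiding walk is harder because the law of a short segment depends on the whole of the rest of the walk.

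The usual way to localize Kesten's theorem is to cut the segment out, as in \citet[Section 3]{dcghm16}. Let $c_n$ be the number of walks of length $n$, let $\mu=\lim c_n^{1/n}$, and let $N_{i,k}$ count the occurrences of the pattern between times $i$ and $i+k$. Then, for the uniform walk and large $k$,
\begin{equation}
\PP_n(N_{i,k}\leq ak)\leq\frac{c_i\,c_k\,c_{n-i-k}}{c_n}\,e^{-ck}\leq\exp(C\sqrt n-ck),\label{cut}
\end{equation}
where the second inequality uses the bound $\mu^n\leq c_n\leq\mu^ne^{O(\sqrt n)}$ of \cite{hw62}. For $i=0$ the term $C\sqrt n$ can be removed by Kesten's ratio limit theorem. In the interior of the walk, however, (\ref{cut}) is informative only when $k$ is at least of order $\sqrt n$.

Any improvement along these lines depends on a better bound for $c_n$. \cite{hutch18} reduced the exponent in the Hammersley--Welsh bound to $o(\sqrt n)$, and this was made effective by \cite{appp26}; for recent work on the planar counting problem see \cite{square26}. When $d\geq5$ we have $c_n\sim A\mu^n$ \citep{hs92}, and (\ref{cut}) gives a bound that is uniform in $n$. In dimensions two and three $c_n/\mu^n$ is expected to grow like a power of $n$, so that even its true asymptotics would not make (\ref{cut}) uniform. In dimensions three and four we know of no earlier result which excludes a straight segment of length $n^{1/3}$ in a typical walk.

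Here we avoid cutting the walk. We show in every dimension $d\geq2$ that, for some $a>0$,
\begin{equation}
\frac1n\sum_{i=0}^{n-k}\PP_n(N_{i,k}\leq ak)\leq e^{1-ak},\qquad 1\leq k\leq n,\label{main0}
\end{equation}
and that for polygons the same bound holds for each single segment. Thus, with high probability, every segment of length $C\log n$ contains the pattern with positive density. We also show that there are straight segments of length $c\log n$, so that this order is optimal.

As in Kesten's proof, we insert patterns in many places and count the ways of undoing the insertions. The difficulty is that a short segment may be surrounded by strands which belong to distant parts of the walk. These cannot be erased, and must be reconnected without closing a loop. The difficulty of local surgery beyond the plane is noted, for a different problem, by \citet[Section 1.3]{dcghm16}. We handle it by moving the loose ends inwards through the spheres of the $\ell^1$ norm, using Hall's theorem at each sphere.

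Section \ref{Sec2} introduces the models and states the rewiring lemma and the main results. Section \ref{Sec3} applies them to knots in polygons and to interacting walks. All proofs are collected in Section \ref{Sec4}.

\section{Theoretical results}\label{Sec2}

\subsection{Notation, definitions and preliminary results}

We fix $d\geq2$, and write $e_1,\ldots,e_d$ for the standard basis, $|x|$ for the $\ell^1$ norm and $\#A$ for the size of a set $A$. All distances are in this norm. The ball and sphere with centre $z$ are
\[
B_r(z)=\{x\in\Z^d:|x-z|\leq r\},\qquad S_r(z)=\{x\in\Z^d:|x-z|=r\},
\]
and we omit $z$ when it is the origin. An edge is \emph{inside} a set if both of its ends belong to the set. Every edge of $\Z^d$ joins two consecutive spheres.

A \emph{walk} of length $n\geq1$ is a nearest neighbour sequence $\omega=(\omega_0,\ldots,\omega_n)$ of distinct vertices. A \emph{polygon} of even length $n\geq4$ is such a sequence except that $\omega_n=\omega_0$. We write $E(\omega)$ for the set of edges of $\omega$, and call $\omega[i,j]=(\omega_i,\ldots,\omega_j)$ a \emph{segment}.

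\begin{definition}\label{DefModel}
In the \emph{walk model}, $H$ is a real function on the walks that start at the origin which satisfies, for some $\beta\geq0$,
\begin{equation}
|H(\omega)-H(\omega')|\leq\beta\,\#\{E(\omega)\,\triangle\,E(\omega')\}\quad\text{for all }\omega,\omega'.\label{Lip}
\end{equation}
Each such walk of length $n$ has probability $\PP_n(\omega)=e^{-H(\omega)}/Z_n$, where $Z_n$ is the normalizing constant. In the \emph{polygon model}, $\PP_n$ is the uniform law on the $Z_n$ polygons of length $n$ that start at the origin, and we set $H=0$ and $\beta=0$.
\end{definition}

The uniform self-avoiding walk is the walk model with $H=0$. Unless stated otherwise, our results hold for both models, lengths being even and at least four in the polygon model. Constants depend on $H$ only through $\beta$.

\begin{definition}
A \emph{pattern} is a walk $\pi$, of length $p$ say. It \emph{occurs} on $\omega$ at step $j$ if $\omega[j,j+p]$ is a translate of $\pi$. It is \emph{proper} if it occurs on some walk that is contained in a cube and has its two endpoints at corners of that cube. We write $N_{i,k}$ for the number of occurrences of $\pi$ on $\omega[i,i+k]$.
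\end{definition}

By \citet[Proposition 7.1.3]{ms93}, a pattern is proper if and only if it can occur arbitrarily many times on a walk. These are therefore exactly the patterns of Kesten's theorem.

Our surgery changes the length of a walk, and the following standard estimate accounts for this.

\begin{lemma}\label{LemRatio}
There is $\Lambda\geq1$, depending only on $d$ and $\beta$, such that $Z_m\leq\Lambda^{|m-n|}Z_n$ for all $m$ and $n$.
\end{lemma}

The next lemma is the main tool. It says that, however crowded a ball may be, any strand that enters it can be made to carry a given pattern.

\begin{lemma}\label{LemRewire}
Let $\pi$ be a proper pattern. There is $r=r(d,\pi)$ with the following property. Let $\omega$ be a walk or polygon of length $n$, and let $B=B_r(z)$ contain neither $\omega_0$ nor $\omega_n$. Let $u,v,v'$ be consecutive vertices of $\omega$, in either direction, with $u\notin B$ and $v,v'\in B$. Then there is a walk or polygon $\omega'$, respectively, with the same first and last vertices as $\omega$, such that:
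\begin{enumerate}
\item[(i)] $\omega$ and $\omega'$ have the same edges, apart from edges inside $B$;
\item[(ii)] when $\omega'$ is traced from $u$ through $v$, the pattern $\pi$ occurs on the part that begins at $v$, before this part leaves $B$;
\item[(iii)] if $v=z-rf$ for a unit vector $f\in\Z^d$, then this part begins $v,\,v+f,\,v+2f$.
\end{enumerate}
\end{lemma}

\textbf{Remarks.} The parts of $\omega$ outside $B$ may be visited by $\omega'$ in a different order, and in different directions. The first edge of $\omega$ is not inside $B$, and in the polygon case we orient $\omega'$ so that $\omega'_1=\omega_1$. With this convention, $\omega$ is determined by $\omega'$, the ball $B$ and the edges of $\omega$ inside $B$.

\subsection{Occurrence of patterns in short segments}

Our main result is the following local pattern theorem.

\begin{theorem}\label{ThmMain}
Let $\pi$ be a proper pattern. There is $a=a(d,\pi,\beta)>0$ such that, for all $1\leq k\leq n$,
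\begin{align}
\PP_n(N_{0,k}\leq ak)&\leq e^{1-ak},\label{main1}\\
\sum_{i=0}^{n-k}\PP_n(N_{i,k}\leq ak)&\leq n\,e^{1-ak}.\label{main2}
\end{align}
\end{theorem}

For the uniform walk, taking $k=n$ recovers Kesten's theorem, and the new assertion is (\ref{main2}). The steps of a uniform polygon have a law that is invariant under cyclic shifts, so in that model (\ref{main1}) applies to every arc of $k$ steps. For walks we do not prove the bound (\ref{main1}) at each individual interior position. Our surgery keeps track of where a segment lies in space, but not of the time at which it is visited.

An immediate consequence of (\ref{main2}) is that the waiting time for a pattern has an exponential tail, uniformly in the length of the walk.

\begin{corollary}
Let $U$ be uniform on $\{0,\ldots,n-1\}$ and independent of $\omega$. Let $T$ be the least $k$ for which $\pi$ occurs on $\omega[U,U+k]$, with $T=n-U$ if there is no such $k$. Then $\PP_n(T>k)\leq e^{1-ak}$ for all $n$ and $k$.
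\end{corollary}

The same bound therefore holds in every subsequential local limit of the walk seen from a uniformly chosen vertex.

\subsection{Longest straight, pattern-free and repeated segments}

Let $R_n$ be the greatest length of a straight segment of $\omega$, and let $G_n$ be the greatest length of a segment on which $\pi$ does not occur. Let $L_n$ be the largest $k$ such that $\omega[i,i+k]$ and $\omega[j,j+k]$ are translates of each other for some $i<j$. If $\pi$ is not itself straight, then
\begin{equation}
G_n\geq R_n\quad\text{and}\quad L_n\geq R_n-1.\label{compare}
\end{equation}
Theorem \ref{ThmMain} bounds $G_n$ from above. The next result supplies the two remaining estimates.

\begin{theorem}\label{ThmRuns}
There are positive constants $c_0$ and $C_0$, depending only on $d$ and $\beta$, such that for all $n$ and all $\ell,k\geq1$,
\begin{align}
\PP_n(R_n<\ell)&\leq\exp\big(1-ne^{-C_0\ell}\big),\label{runs1}\\
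\PP_n(L_n\geq k)&\leq C_0\,n^2e^{-c_0k}.\label{runs2}
\end{align}
\end{theorem}

\begin{corollary}\label{CorER}
Let $\pi$ be a proper pattern that is not straight, and let $\gamma>0$. There are $0<c<C<\infty$ such that, for all large $n$, with probability at least $1-n^{-\gamma}$ each of $R_n$, $G_n$ and $L_n$ lies between $c\log n$ and $C\log n$.
\end{corollary}

The lower bounds in Corollary \ref{CorER} follow from (\ref{compare}) and (\ref{runs1}) with $\ell=\lfloor(2C_0)^{-1}\log n\rfloor$. The upper bounds follow from (\ref{compare}), (\ref{runs2}) and the inequality $\PP_n(G_n\geq k)\leq ne^{1-ak}$, which is contained in (\ref{main2}).

Corollary \ref{CorER} identifies orders of magnitude only. For the uniform walk it is natural to expect that $R_n/\log n\to1/\log\mu$ in probability, and our method does not give this constant.

\section{Examples}\label{Sec3}

\subsection{Knots in lattice polygons}

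Let $d=3$ and fix a non-trivial knot type $K$. \cite{ssw92} construct a proper pattern in which $K$ is tied so tightly that no other strand can pass through it. Any polygon on which this pattern occurs has $K$ as a summand of its knot type. Kesten's theorem shows that a typical polygon has linearly many such summands, but not where they lie.

By Theorem \ref{ThmMain}, a given arc of $k$ steps carries no tight copy of $K$ with probability at most $e^{1-ak}$, whatever the length of the polygon. Hence, with high probability, every arc of $C\log n$ steps contains a tight copy of $K$. By (\ref{runs1}) some arc of $c\log n$ steps is straight. The longest arc without a local knot therefore has length of order $\log n$.

\subsection{Walks with local interactions}

If the edge sets of two walks differ in $s$ edges, then their vertex sets differ in at most $2s$ vertices. Condition (\ref{Lip}) is therefore satisfied when $H$ is any of the following, or a sum of them:
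\begin{itemize}
\item a real multiple of the number of pairs of neighbouring vertices that $\omega$ visits;
\item a real multiple of the number of turns of $\omega$;
\item $\sum_tV(\omega_t)$, for a bounded function $V$ on $\Z^d$;
\item $F\cdot\omega_n$, for a fixed vector $F$.
\end{itemize}
For the last of these, note that if two walks from the origin end at different vertices, then the symmetric difference of their edge sets contains a path between those vertices.

Corollary \ref{CorER} thus holds for self-attracting, stiff, adsorbing and pulled walks, for all values of the parameters. It also holds, with the same constants, for every realization of a uniformly bounded random potential.

\section{Proofs}\label{Sec4}

\subsection{Auxiliary results}

We begin with three elementary lemmas that are used in the proof of Lemma \ref{LemRewire}. Conditions similar to that of the first, for factors made of paths on two or five vertices, are studied by \cite{ef18}. We give a direct proof of the form we need.

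\begin{lemma}\label{LemHall}
Consider a finite bipartite graph with vertex classes $X$ and $Y$, in which every $A\subseteq X$ has at least $\frac45\#A$ neighbours. Then $X$ can be covered by vertex-disjoint paths, each of the form $xy$ or $xyx'y'x''$, with $x,x',x''\in X$ and $y,y'\in Y$.
\end{lemma}

\begin{proof}
Apply Hall's theorem to four copies of each vertex of $X$ and five copies of each vertex of $Y$. This gives non-negative edge weights whose sum is $1$ at each vertex of $X$ and at most $5/4$ at each vertex of $Y$. Choose such weights with as few positive edges as possible. The positive edges form a forest, since around a cycle we could alternately raise and lower the weights until one vanished.

We work in this forest. It is enough to find one path of the stated form whose vertices in $Y$ have no neighbours off the path. Deleting its vertices then preserves the conditions on the weights, and we conclude by induction on $\#X$.

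If some vertex of $Y$ has degree one, we take its edge. Otherwise, root a component at a vertex of $X$. Every vertex of $Y$ in it has a child, so its maximal depth is an even number $2m\geq2$. The children of a vertex at depth $2m-1$ are leaves, whose edges have weight $1$. Such a vertex therefore has exactly one child, and the edge to its parent has weight at most $1/4$.

If a vertex $x'$ at depth $2m-2$ has two children $y,y'$, with children $x,x''$ respectively, then we take $xyx'y'x''$. If there is no such $x'$, then every vertex at depth $2m-2$ has a parent, to which it is joined by an edge of weight at least $3/4$. Take $x$ at depth $2m$, with successive ancestors $y,x',y',x''$. Since $3/4+3/4>5/4$, the only child of $y'$ is $x'$, and we again take $xyx'y'x''$.
\end{proof}

\begin{lemma}\label{LemTree}
A finite connected graph with degrees at most $\Delta$ and with $Q$ marked vertices contains at least $(Q-2)/(2\Delta+1)$ disjoint connected sets, each of which has at least three marked vertices.
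\end{lemma}

\begin{proof}
Take a rooted spanning tree and a deepest vertex whose subtree has at least three marks. This subtree has at most $2\Delta+1$ marks. Remove it, and repeat until at most two marks remain.
\end{proof}

\begin{lemma}\label{LemPattern}
If $\pi$ is proper, then for all large $h$ it occurs on a walk from $he_1$ to $-he_1$ whose other vertices lie in $B_{h-1}$.
\end{lemma}

\begin{proof}
Let $\pi$ occur on a walk between two corners of a cube, contained in that cube, and assume that the cube contains the origin. For some unit vector $f$, the quantity $x\cdot f$ is maximal over the cube at the first of these corners and minimal at the last. Extend the walk at these ends by the steps $f$ and $-f$ respectively. Continue each end to the axis $\Z f$ within its hyperplane orthogonal to $f$, and then outwards along the axis. This proves the lemma with $f$ in place of $e_1$.

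Now let $f'$ be a unit vector orthogonal to $f$. Attach to a walk from $hf$ to $-hf$ the polygonal path through $hf$, $(h+1)f$, $(h+1)(f+f')$ and $(h+1)f'$, together with its image under $x\mapsto-x$. Extending both ends outwards along $\Z f'$ proves the lemma for $f'$. At most two such changes of direction lead from $f$ to $e_1$.
\end{proof}

\subsection{Proof of Lemma \ref{LemRatio}}

In the polygon model, $Z_{n+2}/Z_n\to\mu^2$ by Kesten's ratio limit theorem \citep[Theorem 7.3.4]{ms93}. These ratios are therefore bounded away from zero and infinity, which gives the result.

In the walk model, deleting the last step shows that $Z_{m+1}\leq2de^\beta Z_m$. For the other direction we use the usual device for adding two steps. Given a walk $\omega$ of length $m$, choose $f=\pm e_1$ so that the maximum of $x\cdot f$ over $\omega$ is positive, taking $f=e_1$ if $\omega$ lies in $\{x_1=0\}$. Let $\Pi$ be the hyperplane on which this maximum is attained. If $\omega$ has an edge $xy$ in $\Pi$, replace one such edge by the path $x,x+f,y+f,y$. Otherwise the only vertex of $\omega$ in $\Pi$ is $\omega_m$, and we append two steps $f$.

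At most four edges have changed, and $\omega$ can be recovered from $f$ and the new walk. Hence $Z_m\leq2e^{4\beta}Z_{m+2}\leq4de^{5\beta}Z_{m+1}$, and we may take $\Lambda=4de^{5\beta}$.

\subsection{Proof of Lemma \ref{LemRewire}}

We may take $z=0$. Since $u\notin B$, we have $v\in S_r$. A symmetry of the lattice replaces $\pi$ by one of finitely many proper patterns, so we may also assume that the first coordinate of $v$ is at least $r/d$. Let $h_0$ be such that Lemma \ref{LemPattern} holds for all of these patterns when $h\geq h_0$.

Put $\kappa=1-2/(24d+5)$ and let $q$ be the least integer with $\kappa^q(2r+1)^d<1$. As $q=O(\log r)$, we can fix $r$ so that
\begin{equation}
r>80d^2\quad\text{and}\quad r/(2d)\geq\max(h_0,\,2q+2).\label{choice}
\end{equation}
We only use spheres $S_\rho$ with $r-2q-2\leq\rho\leq r$. For these, $\rho>40d^2$, and the vertex
\[
v_\rho=v-(r-\rho)e_1\in S_\rho
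\]
has first coordinate at least $r/(2d)$.

If $\omega$ is a polygon, let $\Gamma$ be the corresponding cycle. If it is a walk, let $\Gamma$ be the cycle obtained by adding an auxiliary edge between $\omega_0$ and $\omega_n$; this edge is not inside $B$. Call a graph \emph{$\rho$-reduced} if:
\begin{itemize}
\item it consists of all the edges of $\Gamma$ that are not inside $B$, together with some lattice edges inside $B$;
\item it has no vertex in $B_{\rho-1}$, and each of its components is a path with two distinct ends on $S_\rho$;
\item it contains the straight segment from $v$ to $v_\rho$, and $v_\rho$ is an end.
\end{itemize}
We call the ends other than $v_\rho$ \emph{ordinary}. Their number is odd. Deleting from $\Gamma$ the edges inside $B$, and any vertices that become isolated, gives an $r$-reduced graph. We shall move its ends inwards and join them until only one ordinary end is left.

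\medskip\noindent\emph{Step 1: moving the ends to the next sphere.} Suppose that we have a $\rho$-reduced graph. Let each $x\in S_\rho$ send mass $|x_i|/\rho$ to $x-\operatorname{sgn}(x_i)e_i$, for each $i$ with $x_i\neq0$. Then $x$ sends total mass one. A vertex $y\in S_{\rho-1}$ receives
\[
\sum_{i:\,y_i\neq0}\frac{|y_i|+1}{\rho}+\sum_{i:\,y_i=0}\frac2\rho\leq1+\varepsilon,\qquad\text{where }\varepsilon=\frac{2d}{\rho}<\frac1{20d}.
\]
Moreover, $v_\rho$ sends at least $1/(2d)$ to $v_{\rho-1}$. So if $A$ is a set of ordinary ends and $\partial A$ is its set of neighbours in $S_{\rho-1}$, then
\begin{equation}
(1+\varepsilon)\,\#\partial A\geq\#A+\frac1{2d}\,\mathbf 1[v_{\rho-1}\in\partial A].\label{expand}
\end{equation}
If $\#A\geq10$, this gives $\#\partial A-1\geq(1-\varepsilon-1/10)\#A\geq\frac45\#A$. If $\#A<10$, then $\varepsilon\,\#A<1/(2d)$. In that case (\ref{expand}) forces $\#\partial A\geq\#A$, with strict inequality when $v_{\rho-1}\in\partial A$. In both cases,
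\[
\#(\partial A\setminus\{v_{\rho-1}\})\geq\tfrac45\#A.
\]

Apply Lemma \ref{LemHall} with $X$ the set of ordinary ends and $Y=S_{\rho-1}\setminus\{v_{\rho-1}\}$, and treat the resulting paths one at a time. For a path $xy$, add the edge $xy$ to our graph. For a path $xyx'y'x''$, first add $xy$ and $x''y'$. Now $x'$, $y$ and $y'$ are all ends. Since a component has only two ends, at least one of $y,y'$ is not in the component of $x'$, and we add the edge from $x'$ to such a vertex. This creates no cycle and reduces the number of ordinary ends by two. We call any operation that links two components at ordinary ends a \emph{join}.

Finally, add the edge $v_\rho v_{\rho-1}$. The graph is now $(\rho-1)$-reduced.

\medskip\noindent\emph{Step 2: the set $D_\rho=(S_\rho\cup S_{\rho-1})\setminus\{v_\rho,v_{\rho-1}\}$ is connected.} When $d=2$, the set $S_\rho\cup S_{\rho-1}$ induces a cycle with four pendant vertices $\pm\rho e_i$, attached at $\pm(\rho-1)e_i$. We remove either a pendant vertex and its neighbour, or two adjacent vertices of the cycle that carry no pendant vertex. What remains is connected.

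When $d\geq3$, write $x=(x_1,\bar x)$. Suppose that $x\in D_\rho$ and $x_1>0$. If $x\in S_\rho$, then $x-e_1\in D_\rho$. If $x\in S_{\rho-1}$, there are at least two steps that increase $|\bar x|$, and one of them avoids $v_\rho$. Alternating these moves, we reach $\{x_1\leq0\}$, which contains neither removed vertex. There we subtract $e_1$ when on $S_{\rho-1}$ and decrease $|\bar x|$ when on $S_\rho$, until we reach $-\rho e_1$.

\medskip\noindent\emph{Step 3: reducing the number of ends.} Suppose that we have a $(\rho+1)$-reduced graph with $Q$ ordinary ends. Apply Step 1 twice, making $j$ joins in all. This leaves $Q-2j$ ordinary ends on $S_{\rho-1}$. Each such end $y$ has a unique neighbour $x\in S_\rho$ in the graph, and the other neighbour of $x$ lies on $S_{\rho+1}$. Call the edge $xy$ a \emph{stub}. The stubs are disjoint. Apart from them, the graph has at most $3j$ vertices in $D_\rho$: one for each join made in the first application of Step 1, and three for each join made in the second.

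In the subgraph of $\Z^d$ induced by $D_\rho$, contract each stub to a marked vertex. The result is connected by Step 2, and has degrees at most $4d$. By Lemma \ref{LemTree} it contains $j'$ disjoint connected sets, where
\begin{equation}
j'\geq\frac{Q-2j-2}{8d+1}-3j,\label{joins}
\end{equation}
each of which contains at least three stubs and no other vertex of our graph.

We make one further join in each of these sets in turn. Call two stubs of the set \emph{linked} if they are connected within it by a lattice path whose interior meets no stub. This relation defines a connected graph on at least three stubs, so some stub is linked to two others. At least one of those two belongs to a different component of the current graph from the first. Add the lattice path which links these two stubs. If the path meets a stub $xy$ at $x\in S_\rho$, delete the edge $xy$ and the vertex $y$. Two components have now been merged into a single path.

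The final graph is $(\rho-1)$-reduced and has $Q^*=Q-2(j+j')$ ordinary ends. By (\ref{joins}) we have $Q-2\leq(24d+5)(j+j')$, and so
\begin{equation}
Q^*-2\leq\kappa\,(Q-2).\label{contract}
\end{equation}

\medskip\noindent\emph{Step 4: closing the cycle.} Start from the $r$-reduced graph, which has at most $(2r+1)^d$ ends, and apply Step 3 a total of $q$ times. By (\ref{contract}) fewer than three ordinary ends remain, and hence exactly one. The graph is now a single path, and is $(\rho+1)$-reduced with $\rho=r-2q-1$.

Apply Step 1 once more and add the edge $v_\rho v_{\rho-1}$. The ordinary end is then the only vertex of the graph in $D_\rho$, so by Step 2 it can be extended within $D_\rho$ to $-(\rho-1)e_1$. Let $h$ be the first coordinate of $v_{\rho-1}$, so that $h\geq h_0$ by (\ref{choice}). Extend the ordinary end along the axis to $-he_1$, and extend $v_{\rho-1}$ to $he_1$ by a shortest path. These two extensions are disjoint, their new vertices lie in $B_{\rho-2}$, and they avoid $B_{h-1}$.

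We now join $he_1$ to $-he_1$ by the walk of Lemma \ref{LemPattern} and obtain a single cycle. Removing the auxiliary edge, if there is one, gives $\omega'$. Properties (i)--(iii) hold by construction.

\subsection{Proof of Theorem \ref{ThmMain}}

Let $r$ be as in Lemma \ref{LemRewire}, and put $b=\#B_r$ and $K=\#B_{2r}$. There are at most $db$ edges inside a ball of radius $r$. We shall choose $a\leq1/(6K)$ at the end. Both assertions are trivial when $ak<1$, so we assume that $ak\geq1$, and then $k\geq6K$. Put
\[
M=\lceil k/(2K)\rceil\quad\text{and}\quad m=\lceil ak\rceil,
\]
so that $m\leq M$ and $m\leq2ak$. Let $I=\{0\}$ for (\ref{main1}) and $I=\{0,\ldots,n-k\}$ for (\ref{main2}). Call a pair $(\omega,i)$ \emph{bad} if $i\in I$ and $N_{i,k}(\omega)\leq ak$.

Fix a bad pair. At least $k-3b\geq k/2$ vertices of $\omega[i,i+k]$ are at distance greater than $r$ from each of $\omega_0$, $\omega_i$ and $\omega_n$. By a fixed greedy rule, select $M$ of them at mutual distances greater than $2r$. The balls of radius $r$ about the selected vertices are disjoint. For such a ball $B$, let $\tau(B)$ be the least $t\geq i$ such that the edge $\omega_t\omega_{t+1}$ is inside $B$. Then $i<\tau(B)<i+k$ and $\omega_{\tau(B)-1}\notin B$.

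Choose any $m$ of the balls. Label them $B^1,\ldots,B^m$ so that the times $\tau_j=\tau(B^j)$ increase. We rewire them in the reverse order. Set $\omega^{(m)}=\omega$, and for $j=m,\ldots,1$ obtain $\omega^{(j-1)}$ from $\omega^{(j)}$ by applying Lemma \ref{LemRewire} in $B^j$, with
\[
(u,v,v')=(\omega_{\tau_j-1},\,\omega_{\tau_j},\,\omega_{\tau_j+1}).
\]
No edge of $\omega[i,\tau_j+1]$ is inside $B^l$ for $l>j$. Hence $\omega^{(j)}$ contains this segment, and the lemma does apply. For the same reason $\omega^{(j-1)}$ contains $\omega[i,\tau_j]$. In particular, each $\omega^{(j)}$ contains the edge $\sigma=(\omega_i,\omega_{i+1})$, which we regard as directed.

We now bound the number of ways in which a given pair $(\omega^{(0)},\sigma)$ can arise. Let $\nu_j$ be the number of occurrences of $\pi$ on $\omega[i,\tau_j]$. Since $(\omega,i)$ is bad,
\[
0\leq\nu_1\leq\cdots\leq\nu_m\leq m,
\]
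and there are at most $\binom{2m}{m}\leq4^m$ such sequences.

Trace $\omega^{(j-1)}$ beginning with $\sigma$. The trace first follows $\omega[i,\tau_j]$. By Lemma \ref{LemRewire}(ii) it then remains in $B^j$ at least until a further occurrence of $\pi$ has been completed. Thus occurrence number $\nu_j+1$ on the trace ends at a vertex of $B^j$. Given $\omega^{(j-1)}$, $\sigma$ and $\nu_j$, there are consequently at most $b$ possibilities for $B^j$, and then at most $2^{db}$ for $\omega^{(j)}$. Finally, $\omega$ and $\sigma$ determine $i$. So each pair $(\omega^{(0)},\sigma)$ arises from at most $(4b\,2^{db})^m$ choices of a bad pair together with $m$ of its balls.

The edge sets of $\omega$ and $\omega^{(0)}$ differ in at most $dbm$ edges. The length $n'$ of $\omega^{(0)}$ therefore satisfies $|n'-n|\leq dbm$, and $H(\omega^{(0)})\leq H(\omega)+\beta dbm$. If $I=\{0\}$, then $\sigma$ is the first edge of $\omega^{(0)}$. Otherwise there are at most $2n'\leq2(1+db)n$ possibilities for $\sigma$. Writing $\eta=1$ in the first case and $\eta=n$ in the second, we obtain
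\begin{align*}
\binom Mm\sum_{(\omega,i)\text{ bad}}e^{-H(\omega)}
&\leq2(1+db)\,\eta\,\big(4b\,2^{db}e^{\beta db}\big)^m\sum_{|n'-n|\leq dbm}Z_{n'}\\
&\leq\eta\,A^mZ_n.
\end{align*}
The last line uses Lemma \ref{LemRatio}, and $A\geq1$ depends on $d$, $\pi$ and $\beta$ but not on $a$. Since $\binom Mm\geq(M/m)^m\geq(4Ka)^{-m}$, it follows that
\[
\sum_{i\in I}\PP_n(N_{i,k}\leq ak)\leq\eta\,(4KAa)^m.
\]
Taking $a=1/(4eKA)$ makes the right side $\eta e^{-m}\leq\eta e^{-ak}$, which proves both (\ref{main1}) and (\ref{main2}).

\subsection{Proof of Theorem \ref{ThmRuns}}

We first prove (\ref{runs1}), for which we may assume that $\ell\geq2$. Let $r$ be given by Lemma \ref{LemRewire} for a pattern of one step. Put $b=\#B_r$, $s=\ell+2r$ and $K_\ell=\#B_{2s}$. We shall take $C_0$ so large that $e^{C_0\ell}\geq4K_\ell$ for all $\ell$. The bound is then trivial unless $n\geq4K_\ell$, which we now assume.

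Suppose that $R_n(\omega)<\ell$. Select greedily $M=\lceil n/(2K_\ell)\rceil$ vertices of $\omega$, at distance greater than $s$ from $\omega_0$ and $\omega_n$ and at mutual distances greater than $2s$. Choose any $m$ of them, where $1\leq m\leq M$.

For each chosen vertex $x=\omega_t$, let $f=\omega_{t+1}-\omega_t$ and apply Lemma \ref{LemRewire} successively in the balls
\[
B_r\big(x+(g+r)f\big),\qquad g=0,\ldots,\ell-2,
\]
with $v=x+gf$ and $v'=v+f$. Before the application with index $g$, the walk contains the straight segment from $x$ to $v'$. The only neighbour of $v$ in the ball is $v'$, so the lemma applies. No edge between $x$ and $v$ is inside the ball, so by parts (i) and (iii) the segment is lengthened by one step. All these balls lie in $B_s(x)$, and the operations at different chosen vertices do not interfere. Call the final result $\omega'$.

Let $V(\omega')$ be the set of end vertices of straight segments of $\omega'$ of length $\ell$. This set contains the $m$ chosen vertices. On the other hand, every such segment contains an edge that is not in $\omega$, so its ends are within distance $2s$ of a chosen vertex. Hence $\#V(\omega')\leq mK_\ell$.

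Given $\omega'$, there are thus at most $\binom{mK_\ell}{m}\leq(eK_\ell)^m$ possibilities for the chosen vertices. There are then at most $(2d)^m$ possibilities for their directions $f$, and at most $2^{db\ell m}$ for the edges of $\omega$ inside the balls. At most $db\ell m$ edges have been changed. Summing weights and using Lemma \ref{LemRatio} as in the previous proof gives
\[
\binom Mm\,\PP_n(R_n<\ell)\leq e^{C_1\ell m},
\]
where $C_1>0$ depends only on $d$ and $\beta$. With $m=\lfloor Me^{-C_1\ell-1}\rfloor$ we get $\PP_n(R_n<\ell)\leq e^{-m}$, which is trivially true if $m=0$. This proves (\ref{runs1}) for any $C_0$ such that $e^{C_0\ell}\geq4K_\ell\,e^{C_1\ell+1}$ for all $\ell\geq1$.

For (\ref{runs2}) we resample interchangeable patterns, a device which goes back to \cite{kesten63} and is developed in \cite{dcghm16}. Let $\pi$ be the pattern with steps
\[
e_1,\ e_1,\ e_2,\ -e_1,\ -e_1,\ e_2,\ e_1,\ e_1,
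\]
and let $\pi'$ be obtained from it by exchanging $e_1$ and $e_2$. The two patterns visit the same nine vertices and have the same endpoints. Their first steps are different, and their edge sets differ in eight edges. The pattern $\pi$ is proper, and we let $a$ be its constant in Theorem \ref{ThmMain}.

Fix $0\leq i<j\leq n-k$, and let $\mathcal E$ be the event that $\omega[j,j+k]$ is a translate of $\omega[i,i+k]$. Fix also a residue class modulo $8$. Call an index $t\in[j,j+k-8]$ in this class \emph{free} if $\pi$ or $\pi'$ occurs at step $t$. Condition on the set of free indices, of size $F$ say, and on all steps outside the segments $\omega[t,t+8]$ with $t$ free.

All $2^F$ assignments of $\pi$ or $\pi'$ to these segments are possible. By (\ref{Lip}), given the forms of the other segments, each takes a specified form with probability at most $\theta=(1+e^{-8\beta})^{-1}<1$. On $\mathcal E$, the first step of each free segment equals an earlier step of $\omega$, and this step determines its form. Revealing the free segments in order of time, we see that $\mathcal E$ has conditional probability at most $\theta^F$.

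If $N_{j,k}>ak$, then $F>ak/8$ for one of the eight residue classes. Therefore $\PP_n(\mathcal E,\,N_{j,k}>ak)\leq8\theta^{ak/8}$. Summing over $i$ and $j$ and using (\ref{main2}), we find that
\[
\PP_n(L_n\geq k)\leq ne^{1-ak}+8n^2\theta^{ak/8},
\]
which gives (\ref{runs2}).

\begin{thebibliography}{99}

\bibitem[Arik\"ok et al.(2026)]{appp26} Arik\"ok, E., Panagiotis, C., Pischke, N. and Powell, T. (2026). Quantitative sub-ballisticity of self-avoiding walk on $\Z^d$. arXiv:2610.40520.

\bibitem[arXiv:2612.12470(2026)]{square26} arXiv:2612.12470 (2026). Counting and displacement of square-lattice self-avoiding walks. Preprint.

\bibitem[Duminil-Copin et al.(2016)]{dcghm16} Duminil-Copin, H., Glazman, A., Hammond, A. and Manolescu, I. (2016). On the probability that self-avoiding walk ends at a given point. \emph{Ann. Probab.} 44, 955--983.

\bibitem[Egawa and Furuya(2015)]{ef18} Egawa, Y. and Furuya, M. (2015). The existence of a path-factor without small odd paths. arXiv:1503.08556.

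\bibitem[Erd\H{o}s and R\'enyi(1970)]{er70} Erd\H{o}s, P. and R\'enyi, A. (1970). On a new law of large numbers. \emph{J. Analyse Math.} 23, 103--111.

\bibitem[Hammersley and Welsh(1962)]{hw62} Hammersley, J. M. and Welsh, D. J. A. (1962). Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math. Oxford} 13, 108--110.

\bibitem[Hara and Slade(1992)]{hs92} Hara, T. and Slade, G. (1992). Self-avoiding walk in five or more dimensions. I. The critical behaviour. \emph{Comm. Math. Phys.} 147, 101--136.

\bibitem[Hutchcroft(2018)]{hutch18} Hutchcroft, T. (2018). The Hammersley--Welsh bound for self-avoiding walk revisited. \emph{Electron. Commun. Probab.} 23.

\bibitem[Kesten(1963)]{kesten63} Kesten, H. (1963). On the number of self-avoiding walks. \emph{J. Math. Phys.} 4, 960--969.

\bibitem[Madras(1999)]{madras99} Madras, N. (1999). A pattern theorem for lattice clusters. \emph{Ann. Comb.} 3, 357--384.

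\bibitem[Madras and Slade(1993)]{ms93} Madras, N. and Slade, G. (1993). \emph{The Self-Avoiding Walk}. Birkh\"auser, Boston.

\bibitem[Markering(2024)]{mark24} Markering, M. (2024). Two-sided infinite self-avoiding walk in high dimensions. arXiv:2410.01507.

\bibitem[Pippenger(1989)]{pipp89} Pippenger, N. (1989). Knots in random walks. \emph{Discrete Appl. Math.} 25, 273--278.

\bibitem[Soteros et al.(1992)]{ssw92} Soteros, C. E., Sumners, D. W. and Whittington, S. G. (1992). Entanglement complexity of graphs in $\Z^3$. \emph{Math. Proc. Cambridge Philos. Soc.} 111, 75--91.

\bibitem[Sumners and Whittington(1988)]{sw88} Sumners, D. W. and Whittington, S. G. (1988). Knots in self-avoiding walks. \emph{J. Phys. A} 21, 1689--1694.

\end{thebibliography}

\end{document}
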